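\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\smallskip{\bf Proof.}}{\hfill$\blacksquare$\par\medskip}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf FUNCTION THEORY IN QUANTUM BOUNDED SYMMETRIC DOMAINS:\\
$L^2$-HODGE THEORY AND THE $\db$-PROBLEM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In a bounded symmetric domain, square integrable harmonic forms exist only in
the middle degree, and the Laplacian is invertible in all other degrees. This
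basic fact of complex analysis goes back to Borel \cite{Bo}, Donnelly and
Fefferman \cite{DF}, and Gromov \cite{Gr}. Its counterpart for $\db$,
conjectured by Langlands, places the $L^2$-cohomology of a homogeneous bundle
with regular parameter in a single degree. That was proved by Narasimhan and
Okamoto \cite{NO} far from the walls of the Weyl chambers, and by Schmid
\cite{Sch} in general.

Quantum bounded symmetric domains and their Dolbeault complexes were
introduced by Sinel'shchikov and Vaksman \cite{SV}. Together with Shklyarov
they treated the quantum disc \cite{SSV}, where they inverted the Laplacian on
functions and solved the $\db$-problem for the canonical bundle. In higher
dimensions, the analytic results known to us concern forms of degree zero; see
\cite{SSV2,BK,V}. A Hodge theory has been developed for the compact duals of
these domains \cite{HK,OB,Ma,DOS}.

We prove the $L^2$-Hodge theorem for every irreducible quantum bounded
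symmetric domain, the exceptional ones included, and every $0<q<1$. If $n$ is
the dimension, the Laplacian on $k$-forms with coefficients in any finite
dimensional $U_q\g$-module is bounded below by ${\rm const}\cdot(k-n)^2$
(theorem \ref{hodge}). For the disc our bound is the exact one of \cite{SSV}.
From this we solve the $\db$-problem in all degrees, with a uniform estimate,
for every homogeneous bundle with regular integral parameter, however close to
the walls (theorem \ref{dbar}). Cohomology survives only in the degree
predicted by Langlands. There it is an infinite dimensional unitary
$U_q\g$-module, and we compute its formal degree. Regularity turns out to be
necessary as well (theorem \ref{degree}).

Several ideas are borrowed. The K\"ahler identities are derived from a
Lefschetz decomposition, as in \'O~Buachalla's work \cite{OB}. Deligne's
splitting of a flat connection is combined with Kostant's theorem as in
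Zucker's paper \cite{Zu}. The use of a bounded primitive of the K\"ahler form
is due to Gromov \cite{Gr} and, with coefficients, to Eyssidieux \cite{Ey}.
Non-vanishing comes from an index theorem, as in \cite{AS}. What makes these
methods work for $q<1$ is that the differential is a commutator with a bounded
operator, and this operator supplies the primitive.

\section{Functions and differential forms in quantum domains}

Fix $q\in(0,1)$. An irreducible bounded symmetric domain $U$ of dimension $n$
is given by a simple Lie algebra $\g=\p^-\oplus\kk\oplus\p^+$ and a (long)
simple root $\alpha$ which enters the maximal root with coefficient 1. Let
$\beta_1=\alpha,\beta_2,\ldots,\beta_n$ be the roots of $\p^+$, and
$\rho=\rho_\kk+\rho_\p$ the half-sum of positive roots, with
$2\rho_\p=\sum\beta_i$. Put $t=q^{(\alpha,\alpha)}=q^{(2\rho,\alpha)}$.

Our conventions for $U_q\g$ are those of \cite{SV}:
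$$\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i.$$
The generators attached to $\alpha$ are written $E,F,K$; omitting $E,F$ one
gets $U_q\kk$. The operator $K_\mu$ multiplies a vector of weight $\nu$ by
$q^{(\mu,\nu)}$, and the square of the antipode is the conjugation by
$K_{-2\rho}$. The compact involution is $E_i^*=K_iF_i$, $K_i^*=K_i$. The
non-compact one differs from it by $E^*=-KF$.

A {\it module} will be a finite dimensional $U_q\kk$-module with real weights
and an invariant scalar product, or a direct sum of such. A {\it morphism} is a
$U_q\kk$-linear map. The R-matrix of $U_q\kk$, with the Cartan part taken from
$\g$, gives a braiding $c_{X,Y}:X\ot Y\to Y\ot X$ (see \cite{Dr,KT}). We choose
it so that $x\ot y\mapsto q^{(\mu,\nu)}y\ot x$ when $x$ is a lowest vector of
weight $\mu$ and $y$ has weight $\nu$. Then
\begin{equation}\label{braid}
c_{X,Y}^*=c_{Y,X},\qquad
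c_{Y,X}c_{X,Y}=\vartheta_{X\ot Y}(\vartheta_X\ot\vartheta_Y)^{-1},
\end{equation}
where $\vartheta=q^{(\nu,\nu+2\rho_\kk-2\rho_\p)}=q^{(\mu,\mu-2\rho)}$ on a
simple module with highest weight $\nu$ and lowest weight $\mu$.

Let $P$ be the simple module with lowest weight $\alpha$, and $z_1,\ldots,z_n$
an orthonormal basis with weights $\beta_1,\ldots,\beta_n$. Note that
$\vartheta_P=1$. Write $c=c_{P,P}$ and
$$c(z_i\ot z_j)=\sum_{k,l}c_{ij}^{kl}z_k\ot z_l,\qquad
c_{V,P}(v\ot z_j)=\sum_kz_k\ot B^V_{kj}v.$$
Since $z_1$ is a lowest vector, (\ref{braid}) gives
\begin{equation}\label{low}
c_{P,V}(z_1\ot v)=Kv\ot z_1,\qquad B^V_{1j}=\delta_{1j}K.
\end{equation}
The next lemma reduces most computations to (\ref{low}).

\begin{lemma}\label{extreme}
{\rm 1.} The subspace $z_1\ot X$ generates $P\ot X$. Hence a morphism from or
into $P\ot X$ is determined by its $z_1$-component.

{\rm 2.} An endomorphism of $P\ot X$ is determined by its $(z_1,z_1)$-entry.
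\end{lemma}

\begin{proof}
As $E_iz\ot x=E_i(z\ot x)-K_iz\ot E_ix$, the operators $E_i\in U_q\kk$ already
generate $P\ot X$ from $z_1\ot X$. For morphisms into $P\ot X$ pass to
adjoints. If an endomorphism maps $z_1\ot X$ into the $E_i$-stable subspace
$\sum_{j>1}z_j\ot X$, then its whole image lies there, and it vanishes by
part 1.
\end{proof}

The algebra $\Omega$ of differential forms with polynomial coefficients
\cite{SV,SStV,V} has generators $z_i$, $z_i^*$, $\xi_i=dz_i$, $\eta_i=dz_i^*$.
Let $*$ be the antilinear antiautomorphism with $\xi_i^*=\eta_i$; no signs are
inserted. After a rescaling of the $z_i$, the relations are
\begin{equation}\label{rel}
\begin{gathered}
\sum x^{ij}z_iz_j=0\quad(x\in\ker(1+c)),\qquad
z_k^*z_i=\sum c_{ij}^{kl}z_lz_j^*+\delta_{ki},\\
\xi_iz_j=\sum c_{ij}^{kl}z_k\xi_l,\qquad
z_k^*\xi_i=\sum c_{ij}^{kl}\xi_lz_j^*,\\
\xi_i\xi_j=-\sum c_{ij}^{kl}\xi_k\xi_l,\qquad
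\eta_k\xi_i=-\sum c_{ij}^{kl}\xi_l\eta_j,
\end{gathered}
\end{equation}
and their adjoints. For the disc $c=q^2$, and the generator used in \cite{SSV}
is $(1-q^2)^{1/2}z_1$.

Let $A,\ov A,\Lambda,\ov\Lambda$ be the subalgebras generated by the
$z_i,z_i^*,\xi_i,\eta_i$ respectively, and let $\Phi=\bigoplus\Phi^{a,b}$ be
generated by $\Lambda$ and $\ov\Lambda$. We use the following known facts.
\begin{itemize}
\item[(a)] $\Omega$ is a $U_q\kk$-module $*$-algebra with differential
$d=\partial+\db$. Multiplication gives $\Omega=A\ot\Phi\ot\ov A$ and
$\Phi=\Lambda\ot\ov\Lambda=\ov\Lambda\ot\Lambda$. The character of $\Lambda^a$
is that of $\bigwedge^a\p^+$ (\cite{SStV,HK}, \cite[\S3.6]{V}).
\item[(b)] $\Lambda$ is a Frobenius algebra \cite{KT}. In particular, an
element killed on one side by all the $\xi_i$ lies in $\Lambda^n$.
\item[(c)] The assignment $z_1\mapsto E$ extends to an embedding of
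$U_q\kk$-module algebras $A\to U_q\g$, for the adjoint action on $U_q\g$
(\cite{Zw,KT}).
\item[(d)] The Fock space $H=\bigoplus H_m$, that is, $A$ with the action of
$z_i,z_i^*$ determined by $z_i^*1=0$, has a positive definite scalar product
with $\|1\|=1$ in which $z_i,z_i^*$ are bounded and mutually adjoint. The
invariant integral of a finite function $f$ is $\tr_H(fK_{-2\rho})$
(\cite[\S3.4]{V}).
\end{itemize}
(In \cite{KT} one has $q>1$; the substitution $q\mapsto q^{-1}$ only reverses
the order of tensor factors.)

Let $R:H\ot P\to H$ be the multiplication of $A$, and $R_ia=az_i$.

\begin{proposition}\label{right}
The operator $R$ is bounded, $\partial a=\sum(R_i^*a)\xi_i$ for $a\in A$, and
\begin{equation}\label{RR}
R^*R=1+(R\ot1)(1\ot c)(R^*\ot1).
\end{equation}
\end{proposition}

\begin{proof}
Let $c_i$ act as $c$ on the factors $i,i+1$ of $P^{\ot m}$, and let $S_m$ be the
sum of the products $c_{i_1}\cdots c_{i_k}$, one reduced word being taken for
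each permutation. Decomposition into cosets gives
$$S_{m+1}=(1\ot S_m)(1+c_1+\dots+c_1\cdots c_m)
=(S_m\ot1)(1+c_m+\dots+c_m\cdots c_1).$$
By (\ref{rel}) and the first equality, the scalar product of $H_m$ lifts to the
form $(S_mx,y)$ on $P^{\ot m}$. By the second, $R^*$ is induced by
$1+c_m+\dots+c_m\cdots c_1$. This implies (\ref{RR}). The Leibniz rule and the
third relation in (\ref{rel}) give the same expression for $\partial$.

By (d), $\gamma(1\ot S_m)-S_{m+1}\ge0$ with $\gamma$ independent of $m$.
Conjugation by the half twist of the braid group takes $c_i$ to $c_{m+1-i}$.
So the self-adjoint operator $\gamma(S_m\ot1)-S_{m+1}$ has the same spectrum,
and $\|R\|^2\le\gamma$.
\end{proof}

The algebra $\Omega$ acts on $\Omega/\sum\Omega z_i^*=H\ot\Phi$ and commutes
with right multiplication by $\Phi$. Thus every form is a sum of terms
$X\ot\varphi$, with $X$ an operator in $H$ and $\varphi\in\Phi$, and these are
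multiplied factorwise. This representation preserves $*$, because the natural
$\Phi$-valued scalar product on $H\ot\Phi$ is the projection of
$\omega'^*\omega$ to $\Phi$ along $\sum z_i\Omega+\sum\Omega z_i^*$. Put
$$\Theta=\sum_iR_i^*\ot\xi_i.$$

\begin{proposition}\label{inner}
For every $k$-form $\omega\in\Omega$,
$$\partial\omega=\Theta\omega-(-1)^k\omega\Theta,\qquad
\db\omega=-\Theta^*\omega+(-1)^k\omega\Theta^*.$$
\end{proposition}

\begin{proof}
The operator $\partial$ preserves $\sum\Omega z_i^*$ and induces $\Theta$ on the
quotient. So the first formula is the Leibniz rule. Applying $*$ we get the
second one on generators, and both of its sides are graded derivations.
\end{proof}

As in the disc, a form is {\it finite} if its matrices $X$ have finitely many
non-zero blocks $H_m\to H_{m'}$. The formulae above extend $\partial,\db$ to
such forms by continuity.

\section{The invariant metric}

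Put $\kappa=\sum\xi_i\eta_i$. This element of $\Phi$ is invariant and
self-adjoint. It is central, since
$$\kappa\xi_i=-\sum c_{ij}^{kl}\xi_k\xi_l\eta_j=\sum_j\xi_i\xi_j\eta_j
=\xi_i\kappa.$$
From (\ref{low}), (\ref{rel}) we also have, for $\varphi\in\Phi$ of degree $k$,
\begin{equation}\label{normal}
\xi_1\varphi=(-1)^kK(\varphi)\xi_1,\qquad\eta_1\varphi=(-1)^kK(\varphi)\eta_1.
\end{equation}
Choose $0\ne v\in\Lambda^n$, and let $\int\varphi$ be the coefficient of $vv^*$
in $\varphi$. This functional is invariant and real. By (a) and (b), a non-zero
element of $\Phi^{a,b}$ is not killed on the left by all the $\eta_i$ if $b<n$,
nor by all the $\xi_i$ if $a<n$. Hence the pairing $\int\psi\varphi$ is
non-degenerate.

For $k=a+b\le n$, call $x\in\Phi^{a,b}$ {\it primitive} if
$\kappa^{n-k+1}x=0$, and put
$$Q(x,y)=(-1)^a\int y^*x\,\kappa^{n-k},\qquad x,y\in\Phi^{a,b}.$$
With $q=1$ the next statement is the classical Lefschetz theorem together with
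the Hodge--Riemann relations. For quantum flag manifolds its two parts are
proved in \cite{Ma} outside a finite set of $q$, and in \cite{DOS} near $q=1$.
We need all $q$, and adapt an induction of Timorin \cite{Ti}.

\begin{proposition}\label{HR}
Let $k=a+b\le n$. Then $\kappa^{n-k}:\Phi^{a,b}\to\Phi^{n-b,n-a}$ is bijective,
and $Q$ is positive definite on the primitive elements of $\Phi^{a,b}$.
\end{proposition}

\begin{proof}
The matrix $c$ is continuous in $q\in(0,1]$ and is the flip at $q=1$. The
dimensions of the $\Phi^{a,b}$ are constant. So the algebras $\Phi$ form a
continuous family, and $v$ can be chosen continuously. We argue by increasing
induction on $a-b$, for all $q\in(0,1]$ at once.

Bijectivity is trivial for $k=n$. Let $k<n$ and $\kappa^{n-k}x=0$. Then the
elements $\eta_ix\in\Phi^{a,b+1}$ are primitive, and
$$\sum_iQ(\eta_ix,\eta_ix)=(-1)^a\int x^*\kappa x\,\kappa^{n-k-1}=0.$$
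By the induction hypothesis all $\eta_ix$ vanish, so $x=0$. Comparing
dimensions, we get bijectivity for all bidegrees with the given $a-b$.

Bijectivity for $(a-1,b-1)$ shows that $\Phi^{a,b}$ is the direct sum of its
primitive part and $\kappa\Phi^{a-1,b-1}$. The summands are $Q$-orthogonal.
Bijectivity for $(a,b)$ shows that $Q$ is non-degenerate. Thus the primitive
part has constant dimension, varies continuously, and carries a non-degenerate
Hermitian form. The signature of this form is the same as at $q=1$, where it is
positive.
\end{proof}

Rescale the integral so that $\int\kappa^n=n!$. The space $\Phi$ is spanned by
the elements $\kappa^jx$, with $x$ primitive of degree $n-m$ and $0\le j\le m$.
Define
$$L\varphi=\kappa\varphi,\qquad
w\Bigl(\frac{\kappa^jx}{j!}\Bigr)=(-1)^j\frac{\kappa^{m-j}x}{(m-j)!},\qquad
C|_{\Phi^{a,b}}=(-1)^a,\qquad(\varphi,\psi)=\int\psi^*\,wC\varphi.$$
Distinct bidegrees and distinct $j$ are orthogonal, and
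$\|\kappa^jx\|^2=\frac{j!}{(m-j)!}Q(x,x)$. So we have an invariant positive
definite scalar product. Adjoints of operators on forms are denoted by
$\dagger$. One has $L^\dagger\kappa^jx=j(m-j+1)\kappa^{j-1}x$, whence
\begin{equation}\label{sl2}
[L,L^\dagger]=k-n\quad\mbox{on forms of degree }k.
\end{equation}
Thus $L,L^\dagger$ generate a representation of the ordinary group $SL_2$, and
$w$ is the action of its Weyl element.

\section{Forms with coefficients and the $\db$-problem}

Let $V$ be a finite dimensional module. Put $H_V=H\ot V$ and
$$R^V=(R\ot1)(1\ot c_{V,P}):H_V\ot P\to H_V,\qquad
R_j^V=\sum_kR_k\ot B_{kj}^V,\qquad\Theta_V=\sum_jR_j^{V*}\ot\xi_j.$$
A {\it finite form with coefficients in $V$} is a sum of terms $X\ot\varphi$,
where $X:H\to H_V$ has finitely many non-zero blocks. Let $L^2(V)$ be the
completion of the space of these forms for the scalar product
\begin{equation}\label{norm}
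(X\ot\varphi,X'\ot\varphi')=\tr(X'^*XK_{-2\rho})\,(\varphi,\varphi').
\end{equation}
Finite forms constitute the module $H\ot V\ot\Phi\ot H^*$, with $H^*$ the
graded dual, and (\ref{norm}) is invariant. On $k$-forms define
$$\ell\omega=\Theta_V\omega,\quad\ov\ell\omega=\Theta_V^*\omega,\quad
r\omega=(-1)^k\omega\Theta,\quad\ov r\omega=(-1)^k\omega\Theta^*,$$
$$\partial=\ell-r,\qquad\db=\ov r-\ov\ell.$$
These operators are bounded, since the $R_i$ are bounded and commute with
$K_{-\rho}$ up to scalars. We shall see in (\ref{anti1}) that $\db^2=0$. The
forms of bidegree $(0,j)$ in $L^2(V)$ constitute the {\it Dolbeault complex}
${\cal C}^j(V)$. The $\db$-problem asks for a solution of $\db u=f$ in this
complex, orthogonal to $\ker\db$.

For $V={\mathbb C}$ this agrees with proposition \ref{inner}. In general every
$v\in V$ gives a holomorphic section $a\mapsto c_{V,H}(v\ot a)$. For the disc
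and $V$ of weight $m\alpha/2$ this section is the generator $v_m$ of
\cite{SSV}, and up to constant factors (\ref{norm}) gives the weighted norms
used there.

Braces will denote anticommutators. For $a:H_V\ot P\to H_V$ put
$a_j=a(\cdot\ot z_j)$ and $\Theta_a=\sum a_j^*\ot\xi_j$.

\begin{lemma}\label{anti}
{\rm 1.} If $a^*b=G+(b\ot1)(1\ot c)(a^*\ot1)$, then
$\{\Theta_a,\Theta_b^*\}=\sum G_{lj}\ot\xi_l\eta_j$.

{\rm 2.} If $a(b\ot1)+b(a\ot1)$ kills $H_V\ot\ker(1+c)$, then
$\{\Theta_a,\Theta_b\}=0$.
\end{lemma}

\begin{proof}
The first hypothesis reads $a_l^*b_j=G_{lj}+\sum c_{ij}^{kl}b_ka_i^*$. Multiply
by $\xi_l\eta_j$ and use the last relation in (\ref{rel}). The second says that
$\sum(a_i^*b_j^*+b_i^*a_j^*)h\ot z_i\ot z_j$ lies in $H_V\ot{\rm im}(1+c)$ for
all $h$, and ${\rm im}(1+c)$ is the space of relations of $\Lambda$.
\end{proof}

Put $J=c_{P,V}c_{V,P}$ and ${\cal J}=\sum J_{lj}\ot\xi_l\eta_j$. By (\ref{RR})
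and the braid relation on $P\ot V\ot P$,
$$R^{V*}R^V=J+(R^V\ot1)(1\ot c)(R^{V*}\ot1).$$
By naturality of the braiding, $R^V(R^V\ot1)$ kills $H_V\ot\ker(1+c)$. Hence
\begin{equation}\label{anti1}
\Theta_V^2=0,\qquad\{\Theta_V,\Theta_V^*\}={\cal J},\qquad
r^2=\ov r^2=0,\qquad\{r,\ov r\}=-L.
\end{equation}
The identities for $r,\ov r$ come from the case $V={\mathbb C}$, where
${\cal J}=\kappa$. Note also that $r,\ov r$ anticommute with left multiplication
by any 1-form.

With $q=1$, a finite dimensional $\g$-module defines a flat bundle, whose
connection differs from $\partial+\db$ by the action of $\p^\pm$. Here is the
$q$-analogue. Let $W$ be a finite dimensional weight $U_q\g$-module, with a
scalar product invariant for the {\it compact} involution, and take $V=W$.

\begin{proposition}\label{higgs}
There is a morphism $e:W\ot P\to W$ such that $e(e\ot1)$ kills
$W\ot\ker(1+c)$ and
$$e^*e=J-1+(e\ot1)(1\ot c)(e^*\ot1).$$
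\end{proposition}

\begin{proof}
By (c) there is a morphism $x:P\ot W\to W$ whose $z_1$-component is
$x_1=(t^{-1/2}-t^{1/2})^{1/2}E$, and $x(1\ot x)$ kills $\ker(1+c)\ot W$. We
claim that
$$x^*x=c_{W,P}c_{P,W}-1+(1\ot x)(c\ot1)(1\ot x^*).$$
By lemma \ref{extreme} and (\ref{low}) it suffices to check that
$x_1^*x_1=K^2-1+tx_1x_1^*$. Since $E^*=KF$, this is the commutation relation
between $E$ and $F$.

It remains to reverse the order of the factors. The unitary parts
$\sigma_{X,Y}$ of the $c_{X,Y}$ are natural and satisfy
$$\sigma_{Y,X}\sigma_{X,Y}=1,\qquad
\sigma_{Y\ot X,Z}(\sigma_{X,Y}\ot1)=\sigma_{X,Z\ot Y}(1\ot\sigma_{Y,Z})$$
(Drinfeld's coboundary structure, see \cite[\S2]{KT}). So there are canonical
unitaries reversing two or three tensor factors. Conjugation by them,
$f\mapsto f^\flat$, preserves compositions and adjoints, and takes $1\ot f$ to
$f^\flat\ot1$ and $f\ot1$ to $1\ot f^\flat$. By (\ref{braid}) it takes $c_{X,Y}$
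to $c_{Y,X}$. Thus $e=x^\flat=x\sigma_{W,P}$ has the required properties.
\end{proof}

Let $e$ act on the factor $W$ of $H_W$. Naturality of the braiding with respect
to $e$ gives
$$R^{W*}e=(e\ot1)(1\ot c)(R^{W*}\ot1),\qquad R^W(e\ot1)=e(R^W\ot1)(1\ot c).$$
By lemma \ref{anti},
\begin{equation}\label{anti2}
\Theta_e^2=0,\qquad\{\Theta_e,\Theta_e^*\}={\cal J}-\kappa,\qquad
\{\Theta_W,\Theta_e\}=\{\Theta_W,\Theta_e^*\}=0.
\end{equation}
Let $\theta,\ov\theta$ be the left multiplications by $\Theta_e,\Theta_e^*$ in
$L^2(W)$, and put
$$D'=\partial+\ov\theta,\qquad D''=\db+\theta,\qquad D=D'+D''.$$
It follows from (\ref{anti1}), (\ref{anti2}) and their adjoints that
\begin{equation}\label{flat}
D'^2=D''^2=0,\qquad\{D',D''\}=-{\cal J}+({\cal J}-\kappa)+\kappa=0.
\end{equation}
We call $(L^2(W),D)$ the {\it de Rham complex with coefficients in $W$}. For
$W={\mathbb C}$ one has $D=d$ and $D''=\db$.

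\section{Poisson equation and the Hodge theorem}

\begin{lemma}\label{kahler}
If $(T,\ov T)$ is one of the pairs $(\ell,\ov\ell)$, $(r,\ov r)$,
$(\theta,\ov\theta)$, then
$$\ov T^\dagger=[L^\dagger,T],\qquad T^\dagger=-[L^\dagger,\ov T].$$
\end{lemma}

\begin{proof}
Put $I(X\ot\varphi)=\tr(XK_{-2\rho})\int\varphi$, and consider the Hermitian
form $\langle\omega,\omega'\rangle=I(\omega'^*\omega)$ on finite forms. Then
$(\omega,\omega')=\langle wC\omega,\omega'\rangle$. The operators $T,\ov T$ are
mutually adjoint for $\langle\cdot,\cdot\rangle$. For left multiplications this
is clear. If $\omega,\omega'$ have degrees $k$ and $2n-1-k$, the Stokes formula
of the Appendix gives
$$\langle r\omega,\omega'\rangle=(-1)^kI(\omega'^*\omega\Theta)
=(-1)^{k+1}I(\Theta\omega'^*\omega)=\langle\omega,\ov r\omega'\rangle.$$
Therefore $\ov T^\dagger=Cw^{-1}TwC$ and $T^\dagger=Cw^{-1}\ov TwC$.

The operator $T$ has degree 1 and commutes with $L$. So it is a highest vector
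of weight 1 for the adjoint action of $SL_2$, which is locally finite because
$\dim\Phi<\infty$. On such a vector $w^{-1}$ acts as the lowering operator, that
is, $w^{-1}Tw=[L^\dagger,T]$. The same holds for $\ov T$. Finally,
$[L^\dagger,T]$ has bidegree $(0,-1)$ and commutes with $C$, while
$[L^\dagger,\ov T]$ has bidegree $(-1,0)$ and anticommutes with $C$.
\end{proof}

The operators $\ell,r,\theta$ are morphisms by construction. By the lemma
$\ov T=-[L,T^\dagger]$, so $\ov\ell,\ov r,\ov\theta$ are morphisms as well. We
also get
\begin{equation}\label{KI}
\db^\dagger=-[L^\dagger,\partial],\qquad D''^\dagger=-[L^\dagger,D'],\qquad
D'^\dagger=[L^\dagger,D''],
\end{equation}
the first identity being valid for every $V$. Put $\Box=\{D'',D''^\dagger\}$.
Our sign is opposite to that of \cite{SSV}, so that $\Box\ge0$.

\begin{theorem}\label{hodge}
There is a constant $M$, depending only on $U$ and $q$, such that the following
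holds for every finite dimensional weight $U_q\g$-module $W$.
\begin{enumerate}
\item $\{D,D^\dagger\}=2\{D',D'^\dagger\}=2\Box$.
\item On the $k$-forms in $L^2(W)$ one has $\Box\ge(k-n)^2/M^2$.
\item On $n$-forms the spectrum of $\Box$ lies in $\{0\}\cup[M^{-2},\infty)$.
\end{enumerate}
In particular, the equation $\Box u=f$ is uniquely solvable in every degree
$k\ne n$. The operators $D$, $D''$ have closed range, and their cohomology
vanishes for $k\ne n$ and is $\ker\Box$ for $k=n$.
\end{theorem}

\begin{proof}
By (\ref{KI}) and (\ref{flat}),
\begin{equation}\label{nakano}
\{D',D'^\dagger\}-\Box=[L^\dagger,\{D',D''\}]=0,\qquad
\{D',D''^\dagger\}=-[L^\dagger,D'^2]=0.
\end{equation}
This proves part 1.

By (\ref{anti1}), $\{D'',r\}=\{\ov r,r\}=-L$. Take the commutator with
$L^\dagger$ and use (\ref{sl2}), (\ref{KI}) and lemma \ref{kahler}. On $k$-forms
the result is
$$k-n=\{D'^\dagger,r\}+\{D'',\ov r^\dagger\}.$$
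Hence
$$(k-n)\|\omega\|^2=(r\omega,D'\omega)+(D'^\dagger\omega,r^\dagger\omega)
+(D''\omega,\ov r\omega)+(\ov r^\dagger\omega,D''^\dagger\omega).$$
Let $M_k$ be the sum of the norms of $r+r^\dagger$ and $\ov r+\ov r^\dagger$ on
$k$-forms. It does not depend on $W$, since $r,\ov r$ do not act on that factor.
By part 1 and the Cauchy inequality,
\begin{equation}\label{gap}
|k-n|\,\|\omega\|\le M_k\,(\Box\omega,\omega)^{1/2}.
\end{equation}
This is part 2, with $M=\max M_k$.

In degree $n$ the orthogonal complement of $\ker\Box$ is the sum of the closures
of the ranges of $D''$ and $D''^\dagger$. The polar parts of these operators
identify $\Box$ on the two summands with restrictions of $\Box$ in degrees $n-1$
and $n+1$. So part 3 follows from part 2.
\end{proof}

{\sc Example.} For the disc, $\|R\|^2=(1-q^2)^{-1}$, $\|\xi_1\|=q$,
$\|\eta_1\|=1$, and so $M_0=(1+q)(1-q^2)^{-1/2}$. The operator $\db^*\db$ of
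\cite{SSV} equals $(1-q^2)^{-1}\Box$. Thus (\ref{gap}) reads
$\db^*\db\ge(1+q)^{-2}$, which is the exact lower bound given there.

\section{Cauchy--Green formula}

Let $V$ be a simple module with highest weight $\nu$. Put
$$\lambda=\nu+\rho_\kk-\rho_\p,\qquad b(\lambda)=\#\{i:\ (\lambda,\beta_i)<0\}.$$
The parameter $\lambda$ is {\it regular} if all $(\lambda,\beta_i)$ are non-zero.
It is {\it integral} if it belongs to the weight lattice of $\g$, or
equivalently if $\nu$ does. With $q=1$, the $L^2$-cohomology for a regular
integral $\lambda$ lies in degree $b(\lambda)$ \cite{Sch}.

\begin{theorem}\label{dbar}
Let $\lambda$ be regular and integral. Then $\db$ has closed range in
${\cal C}^\bullet(V)$, and this complex is exact in every degree
$j\ne b(\lambda)$. For $f$ in the range of $\db$, the solution of the
$\db$-problem satisfies $\|u\|\le M'\|f\|$, with $M'$ depending only on $U$
and $q$.
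\end{theorem}

\begin{proof}
Let $\mu$ be the dominant integral weight with $\mu+\rho$ in the Weyl orbit of
$\lambda$, and $W$ the simple $U_q\g$-module with highest weight $\mu$. The
decomposition $\Phi^{a,j}=\Lambda^a\ot\ov\Lambda^j$ identifies the $(a,j)$-forms
in $L^2(W)$ with ${\cal C}^j(W\ot\Lambda^a)$. The two norms differ only in the
factor $\Phi$, so they are equivalent uniformly in $W$.

Iterating the last relation in (\ref{rel}), we get
$$\eta_k\varphi=(-1)^a\sum_i(B_{ki}^{\Lambda^a}\varphi)\,\eta_i,\qquad
\varphi\in\Lambda^a.$$
Also $R_i^{W\ot\Lambda^a}=\sum_kR_k^W\ot B_{ki}^{\Lambda^a}$. Hence under our
identification
$$D''=(-1)^a\db+\delta,$$
where $\db$ is the differential of ${\cal C}^\bullet(W\ot\Lambda^a)$, and
$\delta$ is induced by the morphism
$$W\ot\Lambda^a\to W\ot\Lambda^{a+1},\qquad
y\ot\varphi\mapsto\sum_ie_i^*y\ot\xi_i\varphi.$$

By Kostant's theorem \cite[\S5]{Ko}, for $q=1$ the simple $\kk$-module with
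highest weight $\lambda-\rho$ occurs exactly once in $W\ot\bigwedge\p^-$, namely
in degree $b(\lambda)$. Now $\nu=\lambda-\rho+2\rho_\p$ and
$\bigwedge^b\p^-\ot\bigwedge^n\p^+\simeq\bigwedge^{n-b}\p^+$. Since characters do
not depend on $q$, the module $V$ occurs exactly once in $W\ot\Lambda$, namely in
degree $a=n-b(\lambda)$.

The orthogonal projection of $W\ot\Lambda$ onto this isotypic component commutes
with $\db$ and $\delta$. On its range $\delta=0$, because $\delta$ changes $a$.
Thus, up to the sign of the differential, ${\cal C}^\bullet(V)$ is a direct
summand of $(L^2(W),D'')$, with ${\cal C}^j(V)$ in total degree
$n-b(\lambda)+j$. All the assertions now follow from theorem \ref{hodge}.
\end{proof}

From now on $\Box=\{\db,\db^\dagger\}$ acts in ${\cal C}^\bullet(V)$, and $\Pi$
is the orthogonal projection onto its kernel.

\begin{corollary}
Let $\lambda$ be regular and integral, and $s=\|\Box\|^{-1}$. The series
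$G=s\sum_{m\ge0}\db^\dagger(1-s\Box)^m$ converges in norm, $\|G\|\le M'$, and
$$f=\Pi f+G\db f+\db Gf,\qquad f\in{\cal C}^j(V).$$
The first term is absent unless $j=b(\lambda)$.
\end{corollary}

\begin{proof}
By the theorem, $\Box\ge M'^{-2}$ on the range of $1-\Pi$. Since
$\db^\dagger\Pi=0$, the series converges to $\db^\dagger\Box^{-1}(1-\Pi)$.
\end{proof}

For the canonical bundle one has $\lambda=\rho$, and $\Pi$ is the Bergman
projection. In the disc we recover the Cauchy--Green decomposition of
\cite{SSV}.

\medskip

{\sc Remark.} Replacing $\nu$ by $\nu+s\rho_\p$, $s\in{\mathbb R}$, multiplies
$R^V$ by $u=q^{s(\rho_\p,\alpha)}$. If $\ell,\ov\ell,\theta,\ov\theta$ are all
multiplied by $u$, then $\{D',D''\}=(1-u^2)L$, and the first equality in
(\ref{nakano}) gives $\{D'',D''^\dagger\}\ge(1-u^2)(k-n)$. So exactness in the
degrees $j>b(\lambda)$ persists for all real $s>0$.

\section{Harmonic forms and the formal degree}

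It remains to show that harmonic forms exist. We begin with the quantum
symmetry of the complex. Let $z_i$ act in $H_V$ as $z_i\ot1$, and define on
finite forms
$${\cal E}\omega=z_1\omega-K(\omega)z_1.$$

\begin{proposition}\label{action}
The action of $U_q\kk$ on finite forms extends, by
$E=(t^{-1/2}-t^{1/2})^{-1/2}{\cal E}$, to a $*$-representation of $U_q\g$ with
the non-compact involution. It commutes with $\db$ and $\db^\dagger$.
\end{proposition}

\begin{proof}
Put $Z_1\omega=z_1\omega$ and $Z_2\omega=\omega z_1$, so that
${\cal E}=Z_1-Z_2K$. Then $Z_2^\dagger\omega=t\omega z_1^*$, $KZ_i=tZ_iK$, and
$Z_1$ commutes with $Z_2,Z_2^\dagger$. From $z_1^*z_1=tz_1z_1^*+1$ we get
$Z_1^\dagger Z_1=tZ_1Z_1^\dagger+1$ and $Z_2Z_2^\dagger=tZ_2^\dagger Z_2+t$. Hence
\begin{equation}\label{EE}
{\cal E}^\dagger{\cal E}-t{\cal E}{\cal E}^\dagger=1-K^2.
\end{equation}
This is the required relation between $E$ and $F=-K^{-1}E^\dagger$.

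Let $x_1(z\ot\omega)=z\omega$ for $z\in P$, and let $x_2$ be the braiding of $z$
past $\omega$ followed by right multiplication. Then $x=x_1-x_2$ is a morphism
with $z_1$-component ${\cal E}$. This gives the commutation of $E$ with
$F_i\in U_q\kk$ and the Serre relations linear in $E$. By naturality,
$x_1(1\ot x_1)$ and $x_2(1\ot x_2)$ vanish on $\ker(1+c)$, and
$x_2(1\ot x_1)=x_1(1\ot x_2)(c\ot1)$. So $x(1\ot x)$ vanishes on $\ker(1+c)$. By
(c) this gives the Serre relations quadratic in $E$. The remaining relations are
adjoint to these.

The operator ${\cal E}$ commutes with $L^\dagger$. It commutes with $\db$ because
$[z_1,R_i]=0$. Proposition \ref{inner} and (\ref{low}) give
$[\Theta_V,z_1]=K\ot\xi_1$. So for $\varphi$ of degree $k$, by (\ref{normal}),
$$[\partial,{\cal E}](X\ot\varphi)
=KX\ot\bigl(\xi_1\varphi-(-1)^kK(\varphi)\xi_1\bigr)=0.$$
By (\ref{KI}), ${\cal E}$ commutes with $\db^\dagger$. Taking adjoints, we get
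the same for ${\cal E}^\dagger$.
\end{proof}

Let ${\cal A}$ be the $C^*$-algebra generated by $\db$ and the projections $p_j$
onto ${\cal C}^j(V)$. The generators of $U_q\g$ are bounded on each
$U_q\kk$-isotypic component. So $U_q\g$ acts on the $U_q\kk$-finite vectors of
${\cal C}^\bullet(V)$ and commutes with ${\cal A}$.

Identify $Y=V\ot\ov\Lambda$ with $H_0\ot Y\ot H_0^*$, the space of forms
supported at the origin. Let $T_0$ be the compression of $T\in{\cal A}$ to $Y$.
With $q=1$, the formal degree is the trace of the reproducing kernel at the
origin. Its $q$-analogue needs a correction by $\vartheta$:
$$\tau(T)={\rm const}\cdot\tr_Y(T_0\,\vartheta_Y^{-1}K_{-2\rho}).$$
The positive constant is fixed by $\tau(p_0)=\dim_qV=\tr_VK_{2\rho_\kk}$.

\begin{lemma}\label{trace}
The functional $\tau$ is a positive trace on ${\cal A}$. It does not vanish on
non-zero projections.
\end{lemma}

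\begin{proof}
Positivity is clear, and so is $\tau(Tp_j)=\tau(p_jT)$. As $\tau$ is Hermitian
and continuous, it suffices to prove $\tau(T\db)=\tau(\db T)$.

Let $T_-:P\ot Y\to Y$ be the block of $T$ from $H_1\ot Y\ot H_0^*$ to $Y$. Write
the block from $Y$ to $H_0\ot Y\ot H_1^*$ as $y\mapsto\sum T_iy\ot z^i$, where
$z^i$ is the dual basis, and put $T_+(y\ot z_i)=T_iy$. Both $T_\pm$ are
morphisms. The equality $(T{\cal E})_0=({\cal E}T)_0$ reads
$T_-(z_1\ot y)=-T_+(Ky\ot z_1)$. By lemma \ref{extreme},
$$T_-=-T_+c_{P,Y}.$$
Put $\varepsilon_iy=(-1)^{\deg y}y\eta_i$. For $y\in Y$ one has $\ov ry=0$ and
$$\ov\ell y=c_{Y,P}\sum_iq^{(2\rho,\beta_i)}\varepsilon_iy\ot z_i.$$
Indeed, the tensor $\sum q^{(2\rho,\beta_i)}\eta_i\ot z_i$ is invariant, so both
sides are morphisms $Y\to P\ot Y$. By (\ref{low}) and (\ref{normal}), both have
$z_1$-component $\varepsilon_1Ky$. Using (\ref{braid}) and $\vartheta_P=1$, we
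obtain
$$(T\db)_0=-T_-\ov\ell
=\sum_iq^{(2\rho,\beta_i)}\vartheta_YT_i\vartheta_Y^{-1}\varepsilon_i.$$
On the other hand $(\db T)_0=\sum_i\varepsilon_iT_i$. Since
$q^{(2\rho,\beta_i)}\varepsilon_iK_{-2\rho}=K_{-2\rho}\varepsilon_i$, the two
operators have the same trace against $\vartheta_Y^{-1}K_{-2\rho}$.

A projection with zero trace kills $Y$. So it remains to see that $Y$ generates
all finite $(0,*)$-forms under $U_q\g$. For $\omega\in H_m\ot Y\ot H_{m'}^*$ of
definite weight, ${\cal E}\omega$ and ${\cal E}^\dagger\omega$ are non-zero
multiples of $z_1\omega$ and $\omega z_1^*$, modulo terms with smaller $m+m'$.
Apply induction on $m+m'$, using lemma \ref{extreme} and the analogous fact that
$X\ot z_1^*$ generates $X\ot P^*$ under the $F_i$.
\end{proof}

\begin{proposition}\label{index}
Let $V$ be simple, with $\lambda$ not necessarily integral. If $\db$ has closed
range, then
$$\sum_j(-1)^j\tau(p_j\Pi)=\dim_qV\cdot\prod_{i=1}^n
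\bigl(1-q^{2(\lambda,\beta_i)}\bigr).$$
\end{proposition}

\begin{proof}
By lemma \ref{trace},
$\tau(p_j\db\db^\dagger e^{-s\Box})=\tau(p_{j-1}\db^\dagger\db e^{-s\Box})$. So
$\sum(-1)^j\tau(p_je^{-s\Box})$ does not depend on $s$. As $s\to\infty$,
$e^{-s\Box}\to\Pi$ in norm. Hence $\Pi\in{\cal A}$, and the left hand side
equals $\sum(-1)^j\tau(p_j)$.

For a finite dimensional module $X$, Drinfeld's formula \cite{Dr} for the
eigenvalues of central elements gives
$$\tr_{V\ot X}\bigl((c_{X,V}c_{V,X})^{-1}K_{-2\rho_\kk}\bigr)
=\dim_qV\cdot\tr_XK_{-2(\nu+\rho_\kk)}.$$
Take $X=\ov\Lambda^j$. Its highest weights $\mu$ satisfy $(\mu,\mu+2\rho)=0$
\cite{Ko}. So $\vartheta_X^{-1}K_{-2\rho_\p}$ acts on $X$ as the scalar
$K_{2\rho_\p}$. Now (\ref{braid}) and the normalization of $\tau$ yield
$\tau(p_j)=\dim_qV\cdot\tr_XK_{-2\lambda}$. The alternating sum of these numbers
is the required product.
\end{proof}

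\begin{theorem}\label{degree}
Let $\lambda$ be integral. The complex ${\cal C}^\bullet(V)$ has closed range and
cohomology in at most one degree if and only if $\lambda$ is regular. In that
case the harmonic forms of degree $b(\lambda)$ carry an infinite dimensional
unitary representation of $U_q\g$, with formal degree
$$\tau(\Pi)=\dim_qV\cdot\prod_{i=1}^n\bigl|1-q^{2(\lambda,\beta_i)}\bigr|.$$
\end{theorem}

\begin{proof}
Let $\lambda$ be regular. Theorem \ref{dbar} and proposition \ref{index} give the
formula, and in particular $\Pi\ne0$. By proposition \ref{action}, $U_q\g$ acts
on the $U_q\kk$-finite harmonic forms.

Suppose that $\ker\Box$ is finite dimensional. Apply (\ref{EE}) to eigenvectors
of $K$ in $\ker\Box$ with the least and the greatest eigenvalue. They are killed
by ${\cal E}$ and ${\cal E}^\dagger$ respectively, so the least eigenvalue is
$\ge1$ and the greatest is $\le1$. Thus $K=1$ and
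${\cal E}={\cal E}^\dagger=0$ on $\ker\Box$. Every matrix $X$ of a harmonic form
then intertwines both $z_1$ and $z_1^*$. It is a Hilbert--Schmidt operator,
since $K_{-2\rho}\ge1$ on $H$. If $X\ne0$, some eigenspace of $X^*X$ is finite
dimensional and $z_1$-invariant. But $z_1$ is injective and raises the degree,
so it has no eigenvectors. This contradiction shows that $\dim\ker\Box=\infty$.

Now let $\lambda$ be singular, and suppose that the range is closed and the
cohomology lies in at most one degree. Proposition \ref{index} gives
$\tau(\Pi)=0$. By lemma \ref{trace}, $\Pi=0$, so $\Box$ is invertible. As in
\cite{Gr}, we perturb the bundle. Replace $\nu$ by $\nu+s\rho_\p$. Then $\db$
depends on $s$ continuously in norm, and $\Box$ stays invertible for small $s$.
By proposition \ref{index}, $\prod_i(1-q^{2(\lambda+s\rho_\p,\beta_i)})=0$ for
all small $s$. This is impossible, since $(\rho_\p,\beta_i)>0$.
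\end{proof}

After division by $(1-q^2)^n$, the formal degree tends as $q\to1$ to
Harish-Chandra's expression ${\rm const}\cdot\prod_{\beta>0}|(\lambda,\beta)|$.
We can now complete theorem \ref{hodge}.

\begin{corollary}
For every $W\ne0$ the space of harmonic $n$-forms in $L^2(W)$ is infinite
dimensional. For $W={\mathbb C}$, non-zero square integrable harmonic
$(a,b)$-forms exist exactly when $a+b=n$, and each of these spaces is infinite
dimensional.
\end{corollary}

\begin{proof}
We may assume that $W$ is simple, with highest weight $\mu$. The proof of theorem
\ref{dbar} splits off from $(L^2(W),D'')$ a complex ${\cal C}^\bullet(V)$ for
every $\kk$-dominant $\lambda$ in the Weyl orbit of $\mu+\rho$. Its cohomology is
infinite dimensional and has bidegree $(n-b(\lambda),b(\lambda))$. The number
$b(\lambda)$ takes all values from $0$ to $n$.
\end{proof}

We have not proved that the representations in theorem \ref{degree} are
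irreducible, and we have no closed expression for the kernel of $G$ when $n>1$.

\section*{Appendix. On the Stokes formula}

Recall that $I(X\ot\varphi)=\tr(XK_{-2\rho})\int\varphi$. For the disc the next
statement is contained in \cite[Appendix]{SSV}.

\medskip

{\bf Proposition A.1.} {\it For every finite form $\psi$ of degree $2n-1$ with
trivial coefficients, $I(\partial\psi)=I(\db\psi)=0$. Equivalently,
$I(\Theta\psi)=-I(\psi\Theta)$ and $I(\Theta^*\psi)=-I(\psi\Theta^*)$.}

\begin{proof}
Consider the bilinear form
$$\int\eta\varphi+\int\varphi\,K_{-2\rho}(\eta),\qquad
\eta\in\Phi^{0,1},\quad\varphi\in\Phi^{n,n-1}.$$
Both terms are invariant, the second because $K_{-2\rho}$ implements the square
of the antipode. So the left kernel of this form is a submodule of the simple
module $\Phi^{0,1}$. By (\ref{normal}) it contains $\eta_1$. Hence the form
vanishes, that is,
$$\int\eta_i\varphi=-q^{(2\rho,\beta_i)}\int\varphi\eta_i.$$
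On the other hand,
$\tr(R_iXK_{-2\rho})=q^{-(2\rho,\beta_i)}\tr(XR_iK_{-2\rho})$. Multiplying these
equalities and summing over $i$ gives $I(\Theta^*\psi)=-I(\psi\Theta^*)$. The
other identity follows from $I(\psi^*)=\ov{I(\psi)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Atiyah, W. Schmid, {\it A geometric construction of the discrete
series for semisimple Lie groups}, Invent. Math. {\bf 42} (1977), 1--62.

\bibitem{BK} O. Bershtein, Ye. Kolisnyk, {\it Plancherel measure for the quantum
matrix ball -- 1}, J. Math. Phys. Anal. Geom. {\bf 5} (2009).

\bibitem{Bo} A. Borel, {\it The $L^2$-cohomology of negatively curved Riemannian
symmetric spaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. {\bf 10} (1985),
95--105.

\bibitem{DOS} B. Das, R. \'O Buachalla, P. Somberg, {\it Spectral gaps for twisted
Dolbeault--Dirac operators over the irreducible quantum flag manifolds},
arXiv:2206.10719.

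\bibitem{DF} H. Donnelly, C. Fefferman, {\it $L^2$-cohomology and index theorem
for the Bergman metric}, Ann. of Math. {\bf 118} (1983), 593--618.

\bibitem{Dr} V. Drinfeld, {\it On almost cocommutative Hopf algebras}, Leningrad
Math. J. {\bf 1} (1990), 321--342.

\bibitem{Ey} P. Eyssidieux, {\it K\"ahler hyperbolicity and variations of Hodge
structures}, in: New Trends in Algebraic Geometry, Cambridge Univ. Press, 1999.

\bibitem{Gr} M. Gromov, {\it K\"ahler hyperbolicity and $L_2$-Hodge theory},
J. Differential Geom. {\bf 33} (1991), 263--292.

\bibitem{HK} I. Heckenberger, S. Kolb, {\it De Rham complex for quantized
irreducible flag manifolds}, J. Algebra {\bf 305} (2006), 704--741.

\bibitem{Ko} B. Kostant, {\it Lie algebra cohomology and the generalized
Borel--Weil theorem}, Ann. of Math. {\bf 74} (1961), 329--387.

\bibitem{KT} U. Kr\"ahmer, M. Tucker-Simmons, {\it On the Dolbeault--Dirac
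operator of quantized symmetric spaces}, Trans. London Math. Soc. {\bf 2}
(2015), 33--56; arXiv:1307.7106.

\bibitem{Ma} M. Matassa, {\it K\"ahler structures on quantum irreducible flag
manifolds}, J. Geom. Phys. {\bf 145} (2019); arXiv:1901.09544.

\bibitem{NO} M. S. Narasimhan, K. Okamoto, {\it An analogue of the
Borel--Weil--Bott theorem for hermitian symmetric pairs of non-compact type},
Ann. of Math. {\bf 91} (1970), 486--511.

\bibitem{OB} R. \'O Buachalla, {\it Noncommutative K\"ahler structures on quantum
homogeneous spaces}, Adv. Math. {\bf 322} (2017), 892--939.

\bibitem{Sch} W. Schmid, {\it $L^2$-cohomology and the discrete series}, Ann. of
Math. {\bf 103} (1976), 375--394.

\bibitem{SSV2} D. Shklyarov, S. Sinel'shchikov, L. Vaksman, {\it Quantum matrix
ball: the Bergman kernel}, math.QA/9909036.

\bibitem{SSV} S. Sinel'shchikov, D. Shklyarov, L. Vaksman, {\it Function theory in
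quantum disc: integral representations}, math.QA/9808015.

\bibitem{SStV} S. Sinel'shchikov, A. Stolin, L. Vaksman, {\it Differential calculi
on some quantum prehomogeneous vector spaces}, J. Math. Phys. {\bf 48} (2007);
math.QA/0606499.

\bibitem{SV} S. Sinel'shchikov, L. Vaksman, {\it On $q$-analogues of bounded
symmetric domains and Dolbeault complexes}, Math. Phys. Anal. Geom. {\bf 1}
(1998), 75--100.

\bibitem{Ti} V. Timorin, {\it Mixed Hodge--Riemann bilinear relations in a linear
context}, Funct. Anal. Appl. {\bf 32} (1998), 268--272.

\bibitem{V} L. Vaksman, {\it Quantum Bounded Symmetric Domains}, Amer. Math. Soc.,
2010. Sections are numbered as in arXiv:0803.3769.

\bibitem{Zu} S. Zucker, {\it Locally homogeneous variations of Hodge structure},
Enseign. Math. {\bf 27} (1981), 243--276.

\bibitem{Zw} S. Zwicknagl, {\it $R$-matrix Poisson algebras and their
deformations}, Adv. Math. {\bf 220} (2009), 1--58.

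\end{thebibliography}

\end{document}
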